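# Uniform Fixation and Local Insulation in the Zero-Temperature Dynamics of Planar ±J Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider zero-temperature Glauber dynamics on $\mathbf Z^2$, started from independent fair spins, with independent couplings equal to $+J$ with probability $\alpha$ and to $-J$ otherwise. Gandolfi, Newman and Stein proved that for $0<\alpha<1$ the density $\rho_{\mathcal F}(\alpha)$ of spins that flip only finitely often lies strictly between 0 and 1. Their lower bound vanishes as $\alpha\to1$, and $\rho_{\mathcal F}(1)=0$. Our main result is that $\inf_{0<\alpha<1}\rho_{\mathcal F}(\alpha)>0$: an arbitrarily small density of antiferromagnetic bonds freezes a fixed fraction of the lattice. We also show that every finite pattern of couplings can be insulated from its surroundings by a larger finite pattern. Finitely many couplings can therefore determine the fate of a prescribed spin, which disproves a nonlocality conjecture of the same authors.

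## 1. Introduction and Results

Let the nearest-neighbor couplings $J_{x,y}$ on $\mathbf Z^2$ be independent with law $\alpha\delta_J+(1-\alpha)\delta_{-J}$, where $J>0$. A bond is *unsatisfied* in $\sigma\in\{-1,+1\}^{\mathbf Z^2}$ if $J_{x,y}\sigma_x\sigma_y<0$. In the process $\sigma^t$, a spin flips at rate $1$ if three or four of its bonds are unsatisfied, at rate $1/2$ if two are, and otherwise not at all. The initial spins are independent fair signs, independent of the couplings. We write $P$ for the joint law of all the randomness.

Following [1], we call a site an $\mathcal F$-site if its spin flips finitely many times and an $\mathcal I$-site otherwise. By ergodicity, the $\mathcal F$-sites have a nonrandom density $\rho_{\mathcal F}(\alpha)$. We start from two results of Nanda, Newman and Stein.

**Theorem 1.** [2] *(a) For every $\alpha$, almost surely each spin makes only finitely many flips that strictly lower the energy. (b) $\rho_{\mathcal F}(0)=\rho_{\mathcal F}(1)=0$.*

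The main theorem of Gandolfi, Newman and Stein [1] is that $0<\rho_{\mathcal F}(\alpha)<1$ for $0<\alpha<1$. Later work extended Theorem 1(a) to systems without finite mean energy [3], and studied the same classification for other graphs and flipping rules [4, 5]. The fraction of spins that never flip was simulated as a function of $\alpha$ in [6].

Two questions raised by the proof in [1] have, to our knowledge, remained open. First, that proof finds $\mathcal F$-sites inside a fixed pattern of twenty frustrated plaquettes. The resulting lower bound is $O((1-\alpha)^{10})$ as $\alpha\to1$, and leaves open whether $\rho_{\mathcal F}$ tends to its value for the ferromagnet. Our main theorem shows that it does not.

**Theorem 2.** *There is a constant $\rho_*>0$ such that $\rho_{\mathcal F}(\alpha)\ge\rho_*$ for all $0<\alpha<1$. In particular, $\rho_{\mathcal F}$ is discontinuous at $\alpha=0$ and at $\alpha=1$.*

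Second, the arguments of [1] show only that *some* site in a finite set has the required type. Its authors found no pattern that insulates a region from the outside, and conjectured that local information never determines the type of a site. The next theorem supplies such patterns.

**Theorem 3.** *Let $0<\alpha<1$, and let $D$ be a square of $m\times m$ plaquettes. Prescribe the couplings on the bonds of $D$ in any way that makes their product around the boundary circuit of $D$ positive. The prescription extends to a square of side $49m+2$ containing $D$, with the following property. Almost surely on the event that the couplings agree with the extension, there is a time after which every bond of the circuit is satisfied and no spin on the circuit flips.*

The sign condition is necessary for the conclusion. It does not restrict what can be insulated, since any finite pattern fits in a larger square for which it holds.

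**Corollary 4.** *There is a finite pattern of couplings on which the origin is almost surely an $\mathcal F$-site, together with all sites of an arbitrarily large prescribed square. There is another on which, almost surely, the origin is an $\mathcal I$-site and the eight sites around it are $\mathcal F$-sites.*

The corollary disproves the conjecture and also reproves the main theorem of [1]. Our arguments are planar and say nothing about $d\ge3$. The constant $\rho_*$ that they give is very small, and we do not determine whether $\rho_{\mathcal F}(\alpha)$ has a limit as $\alpha\to1$.

Section 2 recalls the tools we need from [1], and Section 3 proves Theorem 3 and Corollary 4. Theorem 2, proved in Sections 4 and 5, requires a different method, because any fixed frustrated pattern becomes rare as $\alpha\to1$. Most spins that flip forever lie in rectangles spanned by frustrated plaquettes. We show that if these rectangles nearly filled the plane, then a random half of the antiferromagnetic bonds would predict the locations of many of the others. The counting step uses the bound of Ajtai, Chvátal, Newborn and Szemerédi on crossing-free graphs [7].

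## 2. Contours at Large Times

From now on $0<\alpha<1$. We work on the dual lattice, shifted so that it is $\mathbf Z^2$. Its *vertices* are the plaquettes, its *edges* are the bonds, and its unit squares, called *cells*, are the spins.

Let $\Phi$ be the set of *frustrated* vertices, those meeting an odd number of negative couplings. A spin configuration is described by its set $\Gamma$ of unsatisfied edges. The vertices of odd degree in $\Gamma$ are exactly those of $\Phi$. Flipping a cell changes the status of its four edges.

A cell is *neutral* if exactly two of its edges are in $\Gamma$. We call $\Gamma$ *stable* if no finite sequence of neutral flips, including the empty one, produces a cell with three or four unsatisfied edges. Neutral flips are reversible and preserve stability. Let $\Omega$ be the set of subsequential limits of $\Gamma^t$ as $t\to\infty$, in the product topology. The two lemmas of this section are essentially Lemmas 5–10 of [1].

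**Lemma 5.** *Almost surely the following hold.*

*(a) Every $\Gamma\in\Omega$ is stable.*

*(b) A cell is an $\mathcal I$-site if and only if it is neutral in some $\Gamma\in\Omega$.*

*(c) Suppose that a property of finitely many edges is preserved by every neutral flip of a stable configuration, for the given $\Phi$. Then it holds for all members of $\Omega$ or for none.*

**Proof.** Fix a pattern on finitely many edges, and a finite sequence of flips that this pattern allows. From any state showing the pattern, the probability that the sequence is carried out within unit time, with no other flip touching these edges, is bounded below. By the strong Markov property and the conditional Borel–Cantelli lemma, if the pattern occurs at arbitrarily large times, then so does the sequence. There are only countably many such choices. With Theorem 1(a), this gives (a) and the "if" part of (b).

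Suppose a cell flips at an unbounded sequence of times. Along a subsequence, the configurations just before and just after these flips converge. The limits are members of $\Omega$ and, by (a), differ by a neutral flip of that cell. This proves the rest of (b). It also shows that a property as in (c) changes only finitely often. ∎

A *wall* is a finite walk in $\Gamma$ that repeats no edge. It is *monotone* if it has no two steps in opposite directions. We denote the four directions by N, E, S, W, and write $R(z,w)$ for the closed, possibly degenerate, rectangle with opposite corners $z$ and $w$.

**Lemma 6.** *Let $\Gamma$ be stable, let $\gamma$ be a wall from $z$ to $w$, and put $R=R(z,w)$.*

*(a) $\gamma$ is monotone.*

*(b) No edge of $\Gamma\setminus\gamma$ lies in $R$. Neutral flips can move $\gamma$ to any monotone path from $z$ to $w$, leaving $\Gamma\setminus\gamma$ unchanged.*

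*(c) If $R$ is nondegenerate, its interior contains no frustrated vertex, and each side contains at most one besides its corners.*

*(d) The rectangles of two edge-disjoint walls have no common edge.*

**Proof.** (a) Otherwise take two opposite steps that are as close as possible along $\gamma$. With the steps between them, they go around one long and two short sides of a row of cells. Flipping these cells in order produces a cell with at least three unsatisfied edges.

(b) Any two monotone paths from $z$ to $w$ are connected by flips at bends. By stability, the cell at a bend has no unsatisfied edges besides the two on the path. So these flips are neutral and never involve $\Gamma\setminus\gamma$. Every edge of $R$ lies on some monotone path, and (b) follows.

(c) A frustrated vertex other than $z,w$ meets an edge of $\Gamma\setminus\gamma$, which must point out of $R$. This excludes the interior. If a side had two such vertices besides its corners, moving $\gamma$ onto that side would create a nonmonotone wall.

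(d) Move one wall onto the common edge, and apply (b) to the other. ∎

We *continue* a wall from an unfrustrated end by adding unused edges of $\Gamma$ until a frustrated vertex is reached. Parity supplies an unused edge at each step. It still does so if some previously chosen edge-disjoint walls must be avoided, provided that we do not meet an unfrustrated end of one of them.

Almost surely every lattice half-line contains infinitely many frustrated vertices, and we assume this throughout. In a stable configuration the continuation then terminates: an infinite straight one would meet $\Phi$, and an infinite bent one would violate Lemma 6(c).

## 3. Insulating Patterns: Proof of Theorem 3

It was observed in [1] that frustration beside a straight wall can force a neutral cell. A longer run of frustration rules out the wall altogether. Call a straight segment of six edges *guarded* if one of its two perpendicular unit translates has all seven vertices frustrated.

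**Lemma 7.** *In a stable configuration, the rectangle of a wall contains no guarded segment.*

**Proof.** By Lemma 6(b), it suffices to rule out a stable $\Gamma$ containing $[0,6]\times\{1\}$ when $(0,0),\dots,(6,0)\in\Phi$.

Such a $\Gamma$ contains no edge from $(x,0)$ to $(x,1)$ with $0\le x\le6$. Otherwise a wall from $(x,0)$ to $(0,1)$ or to $(6,1)$ would have width at least 3, contrary to Lemma 6(c).

Nor does it contain an edge from $(x,0)$ to $(x+1,0)$ with $0\le x\le5$. Flipping the cell above that edge would give walls from $(x,0)$ to $(0,1)$ and from $(x+1,0)$ to $(6,1)$, one of which has width at least 3.

The frustrated vertices $(2,0)$ and $(3,0)$ must therefore both have their S edges in $\Gamma$. Flipping the cell between these edges gives a stable configuration of the kind excluded in the preceding paragraph. ∎

We now arrange runs of frustration in staircases, so that each run guards the approach to the next.

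**Proof of Theorem 3.** Let $B=\{0,\dots,m-1\}^2$ be the plaquettes of $D$. The bonds of the boundary circuit are the edges with exactly one end in $B$, and the sign condition says that $|\Phi\cap B|$ is even. Put
$$u_y=m+6(m-y)\quad(0\le y\le m),\qquad v_x=1+6(7m-x)\quad(0\le x\le7m),$$
and define the seven-vertex runs
$$H_y=[u_y,u_{y-1}]\times\{y\}\quad(1\le y\le m),\qquad V_x=\{x\}\times[-v_{x-1},-v_x]\quad(1\le x\le7m).$$
Let $\Psi$ consist of the vertices of these runs and of their reflections in the diagonal $x=y$. Let $Q=[-v_0,7m]^2$, which has $49m+2$ vertices on a side. We extend the couplings so that
$$\Phi\cap(Q\setminus B)=\Psi .$$
This is possible because reversing the couplings along a path that avoids $B$ and leaves $Q$ changes the frustration in $Q$ only at its starting vertex. The following segments are then guarded, by $H_{y+1}$ and $V_{x+1}$ respectively:
$$g_y=[u_{y+1},u_y]\times\{y\}\quad(0\le y<m),\qquad g'_x=\{x\}\times[-v_x,-v_{x+1}]\quad(0\le x<7m).$$

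For $a=(a_1,a_2)\in B$ and $q=(q_1,q_2)\in Q$, the rectangle $R(a,q)$ contains

- $g_{a_2}$ if $q_1=7m$, which includes the case $q\in V_{7m}$;
- $g'_{a_1}$ if $q_2=-v_0$;
- $g_y$ if $q\in H_y$ with $y<m$;
- $g'_x$ if $q\in V_x$ with $x<7m$.

The reflected statements also hold. By Lemma 7, a wall of a stable $\Gamma$ that starts in $B$ cannot reach the border of $Q$. The only vertices of $\Psi$ that it can reach lie in $H_m$ or its reflection, and these have both coordinates at least $m$.

Suppose that an edge of a stable $\Gamma$ leaves $B$. Since $|\Phi\cap B|$ is even, a second edge does too. Continue both outward to edge-disjoint walls ending at frustrated vertices. By monotonicity neither returns to $B$, so both end at vertices with both coordinates at least $m$. Both rectangles then contain the cell $[m-1,m]^2$, contrary to Lemma 6(d).

Thus no member of $\Omega$ contains a bond of the circuit, and these bonds are satisfied from some time on. After that time no spin on the circuit flips, since a flip would make two of them unsatisfied. ∎

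**Proof of Corollary 4.** For $\Gamma\in\Omega$, the edges of $\Gamma$ inside $B$ form a forest by Lemma 6(a), and its vertices of odd degree are those of $\Phi\cap B$. If all couplings in $D$ are positive, the forest is empty and every spin of $D$ fixates. If $m=2$ and $\Phi\cap B=\{(0,0),(1,1)\}$, the forest consists of two edges of the cell $[0,1]^2$. This cell is an $\mathcal I$-site by Lemma 5(b), and the eight cells around it form the circuit. ∎

## 4. Dilute ±J Models: Permanent Links

Reversing all couplings, and all spins of one sublattice, shows that $\rho_{\mathcal F}(\alpha)=\rho_{\mathcal F}(1-\alpha)$. We therefore take $\alpha=1-\varepsilon$ with $\varepsilon\le1/2$, and call the edges with negative coupling *defects*. The letter $C$ denotes constants that do not depend on $\varepsilon$.

A *pair* is a set $\{z,w\}$ of two vertices in different rows and columns. We identify it with the rectangle $R=R(z,w)$, with the *ends* $z,w$ marked, and write $k$ and $h$ for its width and height. A pair is *admissible* if $z,w\in\Phi$ and $R$ has the properties in Lemma 6(c). It is a *link* of $\Gamma$ if $z,w\in\Phi$ and a wall of $\Gamma$ joins them.

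Let $\mathcal L$ be the set of links of all members of $\Omega$. Its members are admissible. A cell is *covered* if it lies in a member of $\mathcal L$.

Links seen at different times can overlap, because walls can reconnect. In this section we show that reconnection requires a coincidence in $\Phi$, and that a fixed fraction of the plane escapes all such coincidences.

An admissible pair is *exceptional* if one of the following holds in at least one of the four lattice coordinate systems in which its ends are $z=(0,0)$ and $w=(k,h)$ with $k,h\ge1$.

- **(E0)** $k\le3$.
- **(E1)** Some frustrated $p\in[-1,k+1]\times[-1,h+1]$ is at graph distance at least 2 from both ends.
- **(E2)** For some $i\in\{0,1\}$ and $\ell\ge2$, the vertex $p=(i,-\ell)$ is frustrated and the open rectangle $(1,k-1)\times(-\ell,0)$ misses $\Phi$.
- **(E3)** For some $i\in\{0,1\}$ and $\ell,\ell'\ge2$, both $(k-i,-\ell)$ and $(k+\ell',-i)$ are frustrated, and the open rectangles $(1,k-1)\times(-\ell,0)$ and $(k,k+\ell')\times(1,h-1)$ miss $\Phi$.
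- **(E4)** At least two neighbors of $z$ are frustrated.

The *collar* of $R$ is the set of edges of all cells that lie in $R$ or share an edge with $R$.

**Lemma 8.** *Let $R$ be a nonexceptional link of a stable $\Gamma$, with wall $\gamma$. Then no edge of $\Gamma\setminus\gamma$ lies in the collar of $R$.*

**Proof.** We have $k,h\ge4$. Suppose that $f$ is such an edge. By Lemma 6(b), it is not in $R$. Choose coordinates so that $f$ belongs to a cell below the south side, and move $\gamma$ onto the south and east sides. All continuations below avoid $\gamma$ and each other. We will use monotonicity to show that they are straight, and then Lemma 6(c) to obtain the empty rectangles in (E2) and (E3).

*Case 1: $f$ touches $R$.* Then $f$ points S from a vertex $v=(j,0)$.

If $0<j<k$, then $f$ is the only edge of $\Gamma\setminus\gamma$ at $v$. So $v$ is frustrated, and $j=1$ because (E1) fails. Continue $f$ to a frustrated vertex $p$. This branch can be preceded by the part of $\gamma$ from $z$, which has an E step, or by the part from $w$, which has a W step. It is therefore straight, and $p=(1,-\ell)$. If $\ell=1$ we have (E1). Otherwise the wall from $w$ to $p$ gives (E2).

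If $j=0$, parity puts both the S and W edges at $z$ in $\Gamma$. Continue both. Since each branch extends $\gamma$, it has only S and W steps. Since together they form a monotone wall, both are straight. If both have length 1 we have (E4). Otherwise we have (E2), possibly after exchanging the coordinates.

If $j=k$, then $v$ is unfrustrated, so both its S and E edges are in $\Gamma$. Continue both. The S branch has no W step, because it extends the wall from $z$. The E branch has no N step, because it extends the wall from $w$. The two branches together form a monotone wall, which excludes E steps in the first and S steps in the second. They therefore end at $(k,-\ell)$ and $(k+\ell',0)$. Either (E1) holds, or the walls joining these vertices to $z$ and $w$, respectively, give (E3).

*Case 2: no edge of $\Gamma\setminus\gamma$ touches $R$.* Then $f$ joins $a=(j,-1)$ to $a'=(j+1,-1)$, with $0\le j<k$. Let $\Gamma'$ be obtained by flipping the neutral cell above $f$. In $\Gamma'$, one wall runs from $z$ to $a$ and another from $w$ to $a'$.

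The vertex $a'$ is unfrustrated, so it has exactly one edge of $\Gamma$ besides $f$, pointing E or S. If $j<k-1$, monotonicity in $\Gamma'$ forces S. Likewise, if $j>0$, the other edge at $a$ points S. They cannot both point S, by monotonicity in $\Gamma$. Hence $j=0$ or $j=k-1$.

If $j=0$, continue the S edge at $a'$. This branch follows an E step in $\Gamma$ and a W step in $\Gamma'$, so it is straight. Its end is joined to $w$ in $\Gamma'$, which gives (E2).

If $j=k-1$, the S branch at $a$ is straight for the same reason, and ends at some $(k-1,-\ell)$ with $\ell\ge2$. The other edge at $a'$ points E. Its continuation follows an N step in $\Gamma$, along the reversed S branch, and an S step in $\Gamma'$. So it too is straight, and ends at some $(k+\ell',-1)$. These two ends are joined in $\Gamma'$ to $z$ and $w$, respectively. This gives (E1) or (E3). ∎

We call the nonexceptional members of $\mathcal L$ *permanent*.

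**Lemma 9.** *Almost surely the following hold.*

*(a) A permanent $R$ is a link of every $\Gamma\in\Omega$, and no other $R'\in\mathcal L$ contains an edge of its collar. In particular $R\cap R'=\emptyset$. If $R'$ contains a cell in the vertical strip above $R$, its bottom is at least two units above the top of $R$.*

*(b) Every uncovered $\mathcal I$-site has a corner that is frustrated or is a corner of a member of $\mathcal L$.*

**Proof.** (a) By Lemma 8, a neutral flip that removes an edge of the wall $\gamma$ of $R$ removes two such edges. It is then a flip at a bend, and the ends of $R$ remain joined by a monotone wall. Lemma 5(c) gives the first claim.

Now take $\Gamma\in\Omega$ in which $R'$ is a link, with wall $\gamma'$. By Lemma 8, $\gamma$ is a connected component of $\Gamma$, so its only frustrated vertices are its ends. Thus $\gamma'$ is disjoint from $\gamma$. Moving $\gamma'$ onto an edge of the collar would contradict Lemma 8.

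(b) Take $\Gamma\in\Omega$ in which the cell is neutral. If its two unsatisfied edges were adjacent, continuing them would give a link covering it. So we may assume that they are its top and bottom edges.

Suppose no corner is frustrated. Then each corner has exactly one more edge in $\Gamma$. Monotonicity, before and after flipping the cell, shows that these edges point in different directions at any two adjacent corners. Up to reflection, they point N at the top left, E at the top right, S at the bottom right and W at the bottom left.

The continuation of the N edge follows a W step before the flip and an E step after it, so it is straight. Similarly, the continuation of the E edge is straight. Their ends form a link, and the top left vertex of the cell is a corner of its rectangle. ∎

We turn to probabilities. A vertex is frustrated with probability $\frac12(1-(1-2\varepsilon)^4)\in[\varepsilon,4\varepsilon]$, and pairwise nonadjacent vertices are frustrated independently. If $A$ consists of at most four pairwise nonadjacent vertices and $U$ is a finite set of vertices, it follows that
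$$P(A\subset\Phi,\ U\cap\Phi=\emptyset)\le C\varepsilon^{|A|}e^{-\varepsilon|U|/2}.\tag{1}$$
To see this, keep only the larger parity class of $U$, and delete from it $A$ and the neighbors of $A$. Define the weight of a $k\times h$ pair by
$$\pi(R)=\pi(k,h)=\frac{e^{-\varepsilon kh/10}}{\min(k,h)}.$$

**Lemma 10.** *A given pair $R$ is exceptional with probability at most $C\varepsilon^2\pi(R)$. Moreover,*
$$\sum_{k,h\ge1}\pi(k,h)\Big(1+\log\frac1{\pi(k,h)}\Big)\le\frac C\varepsilon.\tag{2}$$

**Proof.** Admissibility requires one of at most two fixed sets, each with at least $kh/4-1$ vertices, to miss $\Phi$. If $k,h\ge2$ we use the interior of $R$, and otherwise the two halves of a long side without its corners. By (1), $R$ is admissible with probability at most $C\varepsilon^2e^{-\varepsilon kh/8}$. This deals with (E0).

For $k,h\ge4$, apply (1) again, including the extra vertices and empty rectangles in (E1)–(E4), and sum over their positions. For (E4), take $A$ to consist of $w$ and the two neighbors of $z$. Since $\sum_{\ell\ge2}\varepsilon e^{-\varepsilon(k-3)(\ell-1)/2}\le C/k$, the preceding bound acquires the respective factors
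$$C\varepsilon(k+h),\qquad \frac C{\min(k,h)},\qquad\frac C{kh},\qquad C\varepsilon.\tag{3}$$
The first claim follows because $\varepsilon(k+h)\le2\varepsilon kh/\min(k,h)$. Finally, $x(1+\log(1/x))\le2\sqrt x$ on $(0,1]$, and
$$\sum_{k,h}\sqrt{\pi(k,h)}\le2\sum_{k}k^{-1/2}\sum_he^{-\varepsilon kh/20}\le\frac{40}\varepsilon\sum_kk^{-3/2}.\qquad∎$$

For a translation-covariant random family of pairs, the *intensity* is the mean number per unit area, and the *area density* is the mean total area per unit area. Permanent links have distinct frustrated ends, so their intensity is at most $2\varepsilon$. Exceptional pairs have intensity at most $C\varepsilon$ by Lemma 10. Let $\eta$ be the density of uncovered cells. Lemma 9(b) now gives
$$\rho_{\mathcal F}\ge\eta-C\varepsilon.\tag{4}$$

**Lemma 11.** *There is $\kappa\in(0,1)$ such that, for all small $\varepsilon$, the cells lying in no exceptional pair have density at least $\kappa$.*

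**Proof.** We consider pairs containing the cell $[0,1]^2$. There are $2kh$ of each size $k\times h$. By (3), the expected number of admissible ones with $k,h\ge4$ that satisfy (E3) or (E4) is at most
$$C\varepsilon^2\sum_{k,h}(1+\varepsilon kh)e^{-\varepsilon kh/8}=O(\varepsilon\log(1/\varepsilon)).\tag{5}$$
Let $\mathcal E$ be the event that some admissible pair containing the cell satisfies (E0), (E1) or (E2). In (E1) and (E2) we call $p$ a *witness*. The main contribution to $\mathcal E$ comes from long thin pairs, which we block with four defects.

Fix $\delta\in(0,1/10)$ and put $s=\lfloor\delta/\varepsilon\rfloor$. Choose one edge on each of the four half-axes, between distances $s$ and $2s$ from the origin. For each of the $s^4$ choices $\mathbf e$, let $G_{\mathbf e}$ be the event that these edges are defects and no other edge touching them is a defect. By Bonferroni's inequality on each half-axis, for small $\varepsilon$,
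$$P\Big(\bigcup_{\mathbf e}G_{\mathbf e}\Big)\ge(0.9\,s\varepsilon)^4,\qquad\sum_{\mathbf e}P(G_{\mathbf e})\le(s\varepsilon)^4.\tag{6}$$

Condition on $G_{\mathbf e}$. The set $\Sigma$ of the eight ends of the chosen edges is frustrated. An admissible pair containing our cell cannot extend beyond the outer end of any chosen edge, so it lies in $[-2s,2s]^2$. The bound (1) still holds with $\varepsilon^{|A\setminus\Sigma|}$ in place of $\varepsilon^{|A|}$. We estimate $P(\mathcal E\mid G_{\mathbf e})$ according to the number of ends of the pair that lie in $\Sigma$.

*No end in $\Sigma$.* For (E0), or for a witness outside $\Sigma$, the bound of Lemma 10 applies. A witness in $\Sigma$ must be within distance 1 of the line through some side of the pair. This leaves at most $C(k+h)$ positions for a $k\times h$ pair. The total contribution is at most
$$C\varepsilon^2\sum_{k,h\le4s}(k+h)e^{-\varepsilon kh/10}\le C\varepsilon s\le C\delta.$$

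*One end in $\Sigma$.* The four half-axes are treated alike, so suppose that the ends are $(0,-t)\in\Sigma$ and $(k,y)$, with $1\le k,y\le2s$. Then $h\ge s\ge k/2$. The contribution of (E0) and of witnesses outside $\Sigma$ is at most
$$C\varepsilon s\sum_k\frac{e^{-\varepsilon sk/10}}k\le C\delta\log(1/\delta).$$
Now let $k\ge4$ and suppose there is a witness in $\Sigma$. For (E2) this forces $y=1$. For (E1) it forces $k\ge s-1$, or else $y$ is one of three heights next to the northern chosen edge. These cases contribute at most
$$C\varepsilon\sum_ke^{-\varepsilon sk/8}+Cs^2e^{-\varepsilon s(s-1)/8},$$
which tends to 0 with $\varepsilon$.

*Both ends in $\Sigma$.* There are boundedly many such pairs, each of area at least $s^2$. They contribute at most $Ce^{-\varepsilon s^2/8}$, which also tends to 0.

The constants $C$ here do not depend on $\delta$. We can therefore fix $\delta$ so that $P(\mathcal E\mid G_{\mathbf e})\le1/4$ for every $\mathbf e$ and all small $\varepsilon$. By (6), $P(\mathcal E^c)\ge(0.9^4-1/4)(s\varepsilon)^4$. Together with (5), this proves the lemma with $\kappa=\delta^4/4$. ∎

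## 5. Dilute ±J Models: $\inf\rho_{\mathcal F}>0$

By (4), it remains to bound $\eta$ from below. If $\eta$ is small, Lemma 11 forces permanent links to occupy a fixed fraction of the plane. Many of them must then end just below another link. We will show that so many near contacts cannot occur.

Since the dynamics selects the links, we need a union bound over the possible selections. A *matching* on a finite planar point set is a family of pairwise disjoint closed segments with ends in that set. By the theorem of [7], there is an absolute constant $K_0$ such that
$$\text{every set of $n$ points has at most $e^{K_0n}$ matchings.}\tag{7}$$
See [8] for a sharper constant. General position is not needed, because a sufficiently small perturbation of the points preserves all matchings.

Below, $\Lambda$ is an $L\times L$ box, $N=\varepsilon L^2$, and $L\to\infty$ with $\varepsilon$ fixed. All our random families are translation-covariant functions of independent variables. The ergodic theorem therefore converts their intensities and area densities into asymptotic counts inside $\Lambda$.

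**Lemma 12.** *There is a constant $M$ such that, for all small $\varepsilon$, the permanent links of area greater than $M/\varepsilon$ have area density less than $\kappa/8$.*

**Proof.** Suppose their area density is at least $\kappa/8$. Let $Z$ contain each vertex with probability $16\varepsilon/M$, independently of everything else.

For such a link, consider the $k/4\times h/4$ subrectangles at its two ends. Each has at least $kh/16$ vertices, so both meet $Z$ with probability at least $(1-e^{-1})^2>1/3$. When they do, choose a point of $Z$ in each. Since $k,h\ge4$, these two points span a rectangle with at least $kh/16$ interior vertices, none of them frustrated.

Permanent links are disjoint. Hence, with probability tending to one, $Z\cap\Lambda$ has a matching for which the union of the interiors of the spanned rectangles has at least $\kappa L^2/400$ vertices and misses $\Phi$.

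On the other hand, $|Z\cap\Lambda|\le32N/M$ with probability tending to one. Given such a $Z$, (1) and (7) bound the probability that such a matching exists by
$$C\exp\big(32K_0N/M-\kappa N/800\big).$$
For large $M$ this tends to 0, a contradiction. ∎

**Proof of Theorem 2.** Put $b=\kappa/(16M)$. We will choose $\theta\in(0,1)$, independent of $\varepsilon$, and show that for all small $\varepsilon$,
$$\eta>\eta_0:=\min\{\kappa/2,\ b\theta\kappa/32\}.\tag{8}$$
Suppose instead that $\eta\le\eta_0$.

*Step 1: many links have another link just above them.* By Lemma 11, permanent links have area density at least $\kappa/2$. Since their intensity is at most $2\varepsilon$, those of area less than $\kappa/(16\varepsilon)$ contribute at most $\kappa/8$. By Lemma 12, those with
$$\frac\kappa{16\varepsilon}\le kh\le\frac M\varepsilon\tag{9}$$
have area density at least $\kappa/4$, and hence intensity at least $4b\varepsilon$. Call such a link *tall* if $h\ge k$. By symmetry, tall links have intensity at least $2b\varepsilon$. For small $\varepsilon$, (9) implies that they satisfy $\theta h\ge2$.

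The *cap* of a tall link is the $k\times\lfloor\theta h\rfloor$ rectangle resting on its top side. The link is *blocked* if a cell of its cap is covered. In that case choose, by a translation-covariant rule, a member of $\mathcal L$ covering such a cell, and call it the *blocker*.

The caps of two unblocked tall links share no cell, since otherwise the cap of the lower link would contain a cell of the upper link. Each such cap is uncovered and has area at least $\theta\kappa/(32\varepsilon)$. Unblocked tall links therefore have intensity at most $32\eta\varepsilon/(\theta\kappa)\le b\varepsilon$. So blocked tall links have intensity at least $b\varepsilon$.

*Step 2: hiding half of the defects.* Color the defects red or blue by independent fair coins, and let $X$ be the set of ends of red defects. Independently, let $Z$ now contain each vertex with probability $64\varepsilon/\kappa$. At each frustrated vertex, select one incident defect by a fixed rule that ignores the colors.

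Let a blocked tall link $R$ have lower end $z$ and upper end $w$. Call it *useful* if both of the following hold.

- The selected defect at $w$ is blue, and those at $z$ and at both ends of the blocker are red.
- Some $v\in Z\cap R$ satisfies $|v_1-z_1|\ge k/2$ and $v_2-z_2\ge h/2$.

By Lemma 9(a), $w$ is at distance at least 2 from the other three vertices in the first condition. That condition thus has conditional probability at least $1/16$. By (9), the second independently has probability at least $1-e^{-1}>1/2$. Useful links therefore have intensity at least $b\varepsilon/32$. With probability tending to one, $\Lambda$ contains
$$n=\lfloor bN/40\rfloor$$
useful links together with their blockers.

*Step 3: counting descriptions.* By Lemma 10, there is a constant $K_1\ge1$, independent of $\theta$ and $\varepsilon$, such that with probability tending to one,
$$\sum_{R\subset\Lambda\text{ exceptional}}\log\frac1{\pi(R)}\le K_1N,\tag{10}$$
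$$|(X\cup Z)\cap\Lambda|\le K_1N,\qquad\sum_{R\text{ with both ends in }X\cap\Lambda}\pi(R)\le K_1N.\tag{11}$$
For the last sum, we use (2) and the fact that both ends of a given pair lie in $X$ with probability at most $4\varepsilon^2$.

Given $X$ and $Z$, define a *record* to consist of:

1. a matching of $n$ segments on $(X\cup Z)\cap\Lambda$, each with lower end $z$, upper end $v$, and horizontal and vertical extents $k',h'$ satisfying $k'\ge1$, $\theta h'\ge1$ and $k'h'\le M/\varepsilon$;
2. a family of pairs whose diagonals form a matching on $X\cap\Lambda$;
3. a family of pairs with ends in $X\cap\Lambda$ for which $\sum\log(1/\pi(R))\le K_1N$.

The pairs in items 2 and 3 are said to be *listed*. Each family in item 3 has $\prod\pi(R)\ge e^{-K_1N}$. Under (11), the number of these families is therefore at most
$$e^{K_1N}\prod_R(1+\pi(R))\le e^{2K_1N},$$
where the product runs over all pairs with ends in $X\cap\Lambda$. By (7), there are at most $e^{KN}$ records, with $K=2K_0K_1+2K_1$. This constant does not depend on $\theta$ or $\varepsilon$.

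The $n$ useful links of Step 2 produce a record. Item 1 consists of their segments from $z$ to $v$, item 2 of their permanent blockers, and item 3 of their exceptional blockers. The requirements follow from Lemma 9(a), (9) and (10).

*Step 4: a record predicts the blue defects.* We associate with every record a set $T$ of vertices. Take a segment $zv$ from item 1. Consider each integer $x$ on the same side of $z_1$ as $v_1$ with $k'\le|x-z_1|\le2k'$. Among the listed rectangles, retain those whose bottom is at height at least $v_2$ and whose horizontal projection overlaps the interval between $z_1$ and $x$ in positive length. If there are any, let $H(x)$ be the lowest of their bottom heights, and put into $T$ all vertices $(x,y)$ with
$$H(x)-2\theta h'\le y\le H(x).$$
Doing this for all $n$ segments gives
$$|T|\le\sum(k'+1)(2\theta h'+1)\le6n\theta M/\varepsilon.\tag{12}$$

For the record produced by the useful links, $T$ contains the upper end $w$ of each of them. Indeed, $x=w_1$ is one of the integers considered for the link $R$. Every retained rectangle differs from $R$, because the bottom of $R$ is below $v_2$. It is thus disjoint from $R$ and lies above it, so $H(w_1)\ge w_2$. The blocker of $R$ is retained, so $H(w_1)\le w_2+\theta h\le w_2+2\theta h'$.

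These $n$ upper ends are distinct, and each meets a blue defect. Thus, with probability tending to one, there is a record whose set $T$ is touched by at least $n/2$ blue defects.

Now condition only on the red defects and $Z$, and assume (11). This determines all the records and their sets $T$. Each remaining edge is a blue defect independently, with probability $(\varepsilon/2)/(1-\varepsilon/2)\le\varepsilon$. By (12), the number of blue defects touching a given $T$ is binomial with mean at most $24n\theta M$. Choose $\theta$ by
$$48e\,\theta M=e^{-200K/b}.$$
For large $L$ we have $n/2\ge bN/100$. By Chernoff's bound, the probability that some record has at least $n/2$ blue defects touching its set $T$ is at most
$$e^{KN}(48e\,\theta M)^{n/2}\le e^{-KN},$$
which tends to 0. This contradiction proves (8).

By (4) and (8), there is $\varepsilon_0>0$ such that $\rho_{\mathcal F}\ge\eta_0/2$ for $0<\varepsilon\le\varepsilon_0$. For $\varepsilon_0\le\varepsilon\le1/2$, Theorem 3 with $m=1$ gives $\rho_{\mathcal F}\ge\varepsilon_0^{\,r}$, where $r$ is the number of bonds in a square of side 51. The smaller of these two bounds serves as $\rho_*$. ∎

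## References

[1] A. Gandolfi, C. M. Newman and D. L. Stein, Zero-Temperature Dynamics of ±J Spin Glasses and Related Models, Commun. Math. Phys. **214**, 373–387 (2000).

[2] S. Nanda, C. M. Newman and D. L. Stein, Dynamics of Ising Spin Systems at Zero Temperature, in *On Dobrushin's Way (from Probability Theory to Statistical Physics)*, Amer. Math. Soc. Transl. (2) **198**, 183–194 (2000).

[3] E. De Santis and C. M. Newman, Convergence in Energy-Lowering (Disordered) Stochastic Spin Systems, arXiv:math/0203234.

[4] R. Cerqueti and E. De Santis, Stochastic Ising Model with Flipping Sets of Spins and Fast Decreasing Temperature, arXiv:1508.00850.

[5] E. De Santis, Zero-Temperature Stochastic Ising Model on One-Dimensional Quasi-Transitive Graphs, arXiv:2607.08330.

[6] S. Jain and H. Flynn, Persistence and the Random Bond Ising Model in Two Dimensions, arXiv:cond-mat/0512663.

[7] M. Ajtai, V. Chvátal, M. M. Newborn and E. Szemerédi, Crossing-Free Subgraphs, Ann. Discrete Math. **12**, 9–12 (1982).

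[8] M. Sharir and E. Welzl, On the Number of Crossing-Free Matchings, Cycles, and Partitions, SIAM J. Comput. **36**, 695–720 (2006).
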